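\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gGL}{\mathbf{GL}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gSL}{\mathbf{SL}}
\newcommand{\gSp}{\mathbf{Sp}}
\newcommand{\gU}{\mathbf{U}}
\newcommand{\gZ}{\mathbf{Z}}
\newcommand{\rM}{\mathrm{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
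\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of quantitative reduction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Daw and Orr's polynomial bounds for reduced integral vectors and for fundamental sets of arithmetic groups. It rests on a linear inequality between the weights of a split torus and needs no estimate for the growth of orbits. The resulting constants are the same for all closed orbits, and the exponent can be computed from the weights.

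The same inequality shortens the proof of their application to the Zilber--Pink conjecture for principally polarised abelian surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Borel and Harish-Chandra \cite{BHC62} based the reduction theory of arithmetic groups on a finiteness statement: when a Siegel set acts on a suitable vector in a rational representation, it produces only finitely many lattice points. Daw and Orr \cite{DO22} bounded the lengths of these lattice points polynomially, and deduced bounds for fundamental sets as a subgroup moves in its real conjugacy class. The purpose of this paper is to give a simpler proof of these two theorems, in a stronger form.

Throughout, $\gG$ is a reductive algebraic group over $\bQ$, $\fS \subset \gG(\bR)$ is a Siegel set, $\rho \colon \gG \to \gGL(V)$ is a representation over $\bQ$, $\Lambda \subset V$ is a lattice and $\abs{\cdot}$ is a norm on $V_\bR$. We call $v \in V_\bR$ \defterm{admissible} if its $\gG(\bR)$-orbit is closed and its stabiliser in $\gG(\bR)$ is self-adjoint. The terminology is recalled in section~\ref{sec:prelim}.

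\begin{theorem} \label{thm:vectors}
There are positive constants $c_1$ and $N$ such that
\[ \abs{w} \leq c_1 \abs{v}^N \]
for all admissible $v \in V_\bR$ and all $w \in \rho(\fS)v \cap \Lambda$. The exponent $N$ depends only on the weights in $V$ of a maximal $\bQ$-split torus of $\gG$.
\end{theorem}

In \cite[Theorem~1.1]{DO22}, an admissible vector $v_0$ is fixed, the constants may depend on it, and $v$ ranges over the vectors $\tau v_0$, where $\tau$ is an automorphism of $V_\bR$ commuting with $\rho(\gG)$. Such a vector has the same stabiliser as $v_0$, and its orbit $\tau(\rho(\gG(\bR))v_0)$ is closed. So it is admissible, and Theorem~\ref{thm:vectors} contains that result.

\begin{theorem} \label{thm:fund}
Let $\Gamma \subset \gG(\bQ)$ be an arithmetic subgroup, and suppose that $C \subset \gG(\bQ)$ is a finite set for which $C\fS$ is a fundamental set for $\Gamma$. There is a constant $c_2$ for which the following holds. Let $v \in V_\bR$ be admissible, let $u \in \gG(\bR)$ satisfy $\rho(u)v \in \Lambda$, and let $\gH \subset \gG$ be the stabiliser of $\rho(u)v$. Then there is a finite set $B \subset \Gamma$ such that
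\[ BC\fS u^{-1} \cap \gH(\bR) \]
is a fundamental set for $\Gamma \cap \gH(\bR)$ in $\gH(\bR)$, and
\[ \abs{\rho(b^{-1}u)v} \leq c_2 \abs{v}^N \quad \text{for all } b \in B. \]
\end{theorem}

If $v = \tau v_0$ as above and $\gH_0$ is the stabiliser of $v_0$, then $\gH_\bR = u\gH_{0,\bR}u^{-1}$, and we obtain \cite[Theorem~1.2]{DO22}.

Daw and Orr applied their bounds to the moduli space $\cA_2$ of principally polarised abelian surfaces. For $s \in \cA_2(\bC)$, let $A_s$ be the corresponding surface. Let $\Sigma_{\mathrm{Quat}}$ (resp.\ $\Sigma_{E^2}$) be the set of $s$ for which $\End(A_s) \otimes \bQ$ is an indefinite quaternion division algebra over $\bQ$ (resp.\ is $\rM_2(\bQ)$). Put $\Delta(s) = \abs{\disc(\End(A_s))}$, the discriminant being taken for the trace form of the regular representation. Our method also shortens the proof of the following result, which is \cite[Theorem~1.3]{DO22}.

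\begin{theorem} \label{thm:zp}
Let $\Sigma$ be one of $\Sigma_{\mathrm{Quat}}$ and $\Sigma_{E^2}$. Let $Y \subset \cA_2$ be an irreducible Hodge generic curve, defined over a finitely generated field $L \subset \bC$. Suppose that there are $c_3, \delta > 0$ such that
\[ \# \Aut(\bC/L) \cdot s \geq c_3 \Delta(s)^\delta \quad \text{for all } s \in Y \cap \Sigma. \]
Then $Y \cap \Sigma$ is finite.
\end{theorem}

We do not revisit \cite[Theorem~1.4]{DO22}, which verifies this Galois hypothesis for certain curves by arguments unrelated to reduction theory.

\subsection{Outline of the paper}

Section~\ref{sec:background} compares our argument with earlier work, and section~\ref{sec:prelim} fixes the definitions. Theorems \ref{thm:vectors} and~\ref{thm:fund} are proved in section~\ref{sec:qrt}. Section~\ref{sec:zp} contains the application to $\cA_2$ and is not needed for these two theorems.

\section{Background on reduction theory} \label{sec:background}

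\subsection{The earlier proofs}

The finiteness of $\rho(\fS)v \cap \Lambda$ for one admissible vector goes back to \cite[Lemmas 5.3 and~5.4]{BHC62}. Three ideas in that proof reappear here. A lattice has discrete projections to the weight spaces of a $\bQ$-split torus. A bounded part of a closed orbit is the image of a bounded part of the group \cite[Prop.~5.2]{BHC62}. The Cartan involution inverts the torus while preserving the stabiliser.

Daw and Orr make each step of that proof quantitative. The hard step is the second: they must lift a vector in a closed orbit to a group element of polynomially bounded size \cite[Prop.~4.1]{DO22}. For this they use the theory of minimal vectors \cite{RS90} and Eberlein's Riemannian estimates for the growth of orbits \cite{Ebe14}. Five lemmas then carry the estimate through the Siegel set, and a further lemma on modules over semisimple real algebras converts a bound in terms of $\tau$ into one in terms of $\tau v_0$. The constants depend on $v_0$ and are ineffective \cite[Remark~4.3]{DO22}; the latter point is listed in \cite{DO23} as an obstruction to effective applications. We know of no other proof of their theorems.

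\subsection{The argument of this paper}

We use the closedness of the orbit before making any estimates, and only to draw a qualitative conclusion about which weights occur in an admissible vector (Lemma~\ref{lem:closed}). There are finitely many sets of weights, so this conclusion automatically gives a uniform linear inequality. Integrality bounds each weight that occurs from below, and the inequality turns these lower bounds into upper bounds. Orbit growth estimates, minimal vectors and the structure of the commutant of $\rho(\gG)$ are no longer required.

The conclusion of Lemma~\ref{lem:closed} is the familiar condition for a torus orbit to be closed: zero lies in the relative interior of the convex hull of the weights. For minimal vectors it is a standard part of Kempf--Ness theory \cite{KN79,RS90}. The use of a lowest non-zero component in Lemma~\ref{lem:lattice} is analogous to the use of leading entries of matrices in Orr's quantitative Siegel property \cite{Orr18}. For Hodge vectors, Urbanik \cite{Urb24} has bounded the number of rational points of given denominator in a Siegel set orbit.

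\subsection{Unlikely intersections}

To apply their theorems to $\cA_2$, Daw and Orr construct a representation on $\bigwedge^4 \rM_4(\bQ)$, prove that a certain orbit is closed, and estimate vectors in it using ideals in quaternion orders \cite[sec.~5]{DO22}. We replace all of this by a direct height bound for Rosati-symmetric endomorphisms. The point counting which follows is that of \cite[sec.~6.5]{DO22}.

A pair of symmetric endomorphisms already serves as the counting parameter in \cite{OAI26a}, where its height is bounded using Schmid's norm estimates along the curve. The preprints \cite{OAI26a,OAI26b} announce the conclusion of Theorem~\ref{thm:zp} without the Galois hypothesis for curves over $\overline{\bQ}$. A reduction of the Zilber--Pink conjecture to Galois bounds for all Shimura varieties is reported in \cite[sec.~1.1]{Ric26}; we have not seen the works cited there.

\section{Preliminaries} \label{sec:prelim}

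\subsection{Notation}

We write $gv$ for $\rho(g)v$. The notation $f \ll f'$ means that $f \leq cf'$ for a constant $c$ depending only on the fixed data: $\gG$, $\fS$, $\rho$, $\Lambda$, the norm and, where they appear, $\Gamma$, $C$ and $\kappa$.

\subsection{Cartan involutions and Siegel sets}

We follow the conventions of \cite[sec.~2.2]{Orr18} and \cite[sec.~3]{DO22}. Fix a maximal compact subgroup $K \subset \gG(\bR)$, and let $\theta$ be the Cartan involution whose fixed points in $\gG(\bR)$ are $K$. A subgroup $H$ is \defterm{self-adjoint} if $\theta(H) = H$.

Fix also a minimal parabolic $\bQ$-subgroup $\gP$, with unipotent radical $\gU$. Let $\gS \subset \gP_\bR$ be the unique self-adjoint torus which is $\gP(\bR)$-conjugate to a maximal $\bQ$-split torus of $\gP$. Let $\gZ$ be its centraliser in $\gP_\bR$, and put $\fa = \Lie \gS(\bR)$ and $A = \exp(\fa)$. We regard characters of $\gS$ as linear forms on $\fa$, and write $a^\chi = e^{\chi(X)}$ when $a = \exp(X)$. The positive roots are those occurring in $\Lie \gU$. We use the following standard properties.
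\begin{enumerate}
\item[(S1)] $\theta(a) = a^{-1}$ for all $a \in A$.
\item[(S2)] $\gP(\bR) = \gU(\bR)\gZ(\bR)$ and $\gU(\bR) = \exp(\Lie \gU(\bR))$.
\item[(S3)] There is $p \in \gP(\bR)$ such that $p\gS p^{-1}$ is defined and split over $\bQ$.
\end{enumerate}

A \defterm{Siegel set} has the form $\fS = \Omega A_t K$, where $\Omega \subset \gP(\bR)$ is compact, $t > 0$ and
\[ A_t = \{ a \in A : a^\alpha \geq t \text{ for every simple root } \alpha \}. \]
(The references confine $\Omega$ to a certain subgroup of $\gP(\bR)$, which makes no difference below.) A set $\cF \subset \gG(\bR)$ is a \defterm{fundamental set} for $\Gamma$ if $\Gamma\cF = \gG(\bR)$ and, for each $g \in \gG(\bQ)$, only finitely many $\gamma \in \Gamma$ satisfy $\gamma\cF \cap g\cF \neq \emptyset$.

\subsection{Weights}

Let $V_\bR = \bigoplus_{\chi \in \Phi} V_\chi$ be the decomposition into non-zero weight spaces for $\gS$. Write $x_\chi$ for the component of $x \in V_\bR$ in $V_\chi$, and put
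\[ \supp(x) = \{ \chi \in \Phi : x_\chi \neq 0 \}. \]
For $\kappa \geq 0$, we call a set $\Psi \subset \Phi$ \defterm{$\kappa$-balanced} if, for all $X \in \fa$ and $r \in \bR$,
\[ \chi(X) \geq -r \text{ for all } \chi \in \Psi \quad \Longrightarrow \quad \chi(X) \leq \kappa r \text{ for all } \chi \in \Psi. \]
For example, a set which is stable under $\chi \mapsto -\chi$ is $1$-balanced.

\section{Quantitative reduction theory} \label{sec:qrt}

\subsection{Weights of admissible vectors}

\begin{lemma} \label{lem:closed}
Let $x$ be admissible and let $\Psi = \supp(x)$. Then, for all $X \in \fa$,
\begin{equation} \label{eqn:closed}
\chi(X) \geq 0 \text{ for all } \chi \in \Psi \quad \Longrightarrow \quad \chi(X) = 0 \text{ for all } \chi \in \Psi.
\end{equation}
\end{lemma}

\begin{proof}
Let $O = \gG(\bR)x$ and let $H$ be the stabiliser of $x$. We first recall why each bounded subset of $O$ lies in $Qx$ for some compact $Q \subset \gG(\bR)$. The set $O$ is closed and $\gG(\bR)$ is a countable union of compact sets. So, by Baire's theorem, there is a compact $Q_0$ such that $Q_0x$ has non-empty interior in $O$. The translates of this interior cover $O$, and finitely many of them cover the closure of any bounded subset.

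Now suppose that $\chi(X) \geq 0$ for all $\chi \in \Psi$, and let $a = \exp(X)$. The vectors
\[ a^{-n}x = \sum_{\chi \in \Psi} e^{-n\chi(X)} x_\chi \qquad (n = 1, 2, \dotsc) \]
are bounded, so there is a compact set $Q$ with $a^{-n} \in QH$ for all $n$. Applying $\theta$ and using (S1), we get $a^n \in \theta(Q)H$. Hence the vectors $a^nx = \sum_\chi e^{n\chi(X)}x_\chi$ lie in the compact set $\theta(Q)x$. This forces $\chi(X) = 0$ for all $\chi \in \Psi$.
\end{proof}

\begin{corollary} \label{cor:balanced}
There exists $\kappa \geq 0$, depending only on $\Phi$, such that every admissible vector has $\kappa$-balanced support.
\end{corollary}

\begin{proof}
Let $\Psi \subset \Phi$ be a non-empty set satisfying \eqref{eqn:closed}. The vectors $(\chi(X))_{\chi \in \Psi}$, for $X \in \fa$, form a linear subspace of $\bR^\Psi$ in which every non-zero vector has a negative coordinate. By compactness of the unit sphere of this subspace, there is $\kappa \geq 0$ such that
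\[ \max_{\chi \in \Psi} \abs{\chi(X)} \leq \kappa \max_{\chi \in \Psi} (-\chi(X)) \quad \text{for all } X \in \fa. \]
The maximum on the right is non-negative, so one $\kappa$ serves for all of the finitely many such sets $\Psi$. These sets, and the empty set, are then $\kappa$-balanced. Apply Lemma~\ref{lem:closed}.
\end{proof}

\subsection{Bounds for reduced integral vectors}

\begin{lemma} \label{lem:lattice}
There is a constant $c_4 > 0$ such that, if $x \in V_\bR$, $\omega \in \Omega$ and $a \in A_t$ satisfy $\omega ax \in \Lambda$, then
\[ a^\chi \abs{x} \geq c_4 \quad \text{for all } \chi \in \supp(x). \]
\end{lemma}

\begin{proof}
Fix $p$ as in (S3). The decomposition $V_\bR = \bigoplus_\mu pV_\mu$ is defined over $\bQ$, so the projection of $p^{-1}\Lambda$ to each $V_\mu$ is discrete. Hence every non-zero weight component of a vector in $p^{-1}\Lambda$ has length $\gg 1$. We shall apply this to $qax$, where $q = p^{-1}\omega \in \gP(\bR)$.

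Order the weights by writing $\mu \preceq \nu$ when $\nu - \mu$ is a sum, possibly empty, of simple roots. By (S2), $q \in \gU(\bR)z$ for some $z \in \gZ(\bR)$. The element $z$ acts invertibly on each $V_\mu$, and $\Lie \gU$ raises weights, so
\[ qx_\mu \in zx_\mu + \bigoplus_{\nu \succ \mu} V_\nu. \]
Given $\chi \in \supp(x)$, choose a minimal element $\psi$ of $\supp(x)$ with $\psi \preceq \chi$. By minimality, only $x_\psi$ contributes to the $\psi$-component of $qax = \sum_\mu a^\mu qx_\mu$. Thus
\[ (qax)_\psi = a^\psi (qx_\psi)_\psi = a^\psi zx_\psi \neq 0. \]
Since $q$ lies in the compact set $p^{-1}\Omega$, it follows that
\[ 1 \ll a^\psi \abs{(qx_\psi)_\psi} \ll a^\psi \abs{x}. \]
Finally, $\chi - \psi$ is a sum of a bounded number of simple roots, because $\Phi$ is finite. As $a \in A_t$, this gives $a^\psi \ll a^\chi$.
\end{proof}

\begin{corollary} \label{cor:bound}
If $\supp(x)$ is $\kappa$-balanced and $w \in \Omega A_t x \cap \Lambda$, then $\abs{w} \ll \abs{x}^{1+\kappa}$.
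\end{corollary}

\begin{proof}
We may assume that $x \neq 0$. Write $w = \omega ax$ with $\omega \in \Omega$ and $a = \exp(X) \in A_t$. By Lemma~\ref{lem:lattice}, $\chi(X) \geq -\log(\abs{x}/c_4)$ for all $\chi \in \supp(x)$. Since the support is $\kappa$-balanced, $a^\chi \leq (\abs{x}/c_4)^\kappa$ for all these $\chi$. Therefore
\[ \abs{w} \ll \abs{ax} \leq \sum_{\chi \in \supp(x)} a^\chi \abs{x_\chi} \ll \abs{x}^{1+\kappa}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
We have $w \in \Omega A_t kv$ for some $k \in K$. The vector $kv$ has the same orbit as $v$, and its stabiliser is self-adjoint because $\theta(k) = k$. So $kv$ is admissible, and Corollaries \ref{cor:balanced} and~\ref{cor:bound} give
\[ \abs{w} \ll \abs{kv}^{1+\kappa} \ll \abs{v}^{1+\kappa}. \]
This proves the theorem with $N = 1 + \kappa$.
\end{proof}

\begin{remark}
The compact set supplied by Baire's theorem does not enter any constant. For $\kappa$ we may take the largest value of the finitely many rational linear programs
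\[ \text{maximise } \chi(X) \quad \text{subject to } \psi(X) \geq -1 \text{ for all } \psi \in \Psi, \]
where $\Psi \subset \Phi$ satisfies \eqref{eqn:closed} and $\chi \in \Psi$. The constant $c_1$ is then explicit in terms of $t$, the weights and roots, the operator norms of $p^{-1}$, $\Omega$, $K$ and the weight projections, and the shortest non-zero vectors in the projections of $p^{-1}\Lambda$.
\end{remark}

\begin{remark}
Corollary~\ref{cor:bound} gives the linear bound for reduced quadratic forms, which does not follow from the original theorem \cite[sec.~2.3]{DO22}. Let $\gSL_n$ act on symmetric matrices by $x \mapsto gxg^t$, let $\fS$ be the standard Siegel set, and let $v = \lambda \diag(\pm 1, \dotsc, \pm 1)$ with $\lambda > 0$. If $x = kvk^t$ with $k$ orthogonal, then $(x_{ij}^2/\lambda^2)$ is doubly stochastic. By Birkhoff's theorem it is a convex combination of permutation matrices, so each non-zero entry of $x$ belongs to a family of $n$ non-zero entries $x_{i,\sigma(i)}$, for a permutation $\sigma$. Their weights $X_i + X_{\sigma(i)}$ sum to zero, so $\supp(x)$ is $(n-1)$-balanced. Thus every integral $w \in \rho(\fS)v$ satisfies $\abs{w} \ll \lambda^n = \abs{\det w}$. The forms $\diag(d, 1, \dotsc, 1)$ show that this is sharp.
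\end{remark}

\subsection{Fundamental sets for arithmetic groups}

We pass from vectors to fundamental sets by the argument of \cite[Thm.~6.5]{BHC62}, just as in \cite[sec.~4.3]{DO22}.

\begin{proof}[Proof of Theorem~\ref{thm:fund}]
The lattice $\Lambda$ is contained in a $\Gamma$-stable lattice in $V$ \cite[Cor.~6.3]{BHC62}, so we may fix a lattice $\Lambda' \subset V$ containing $C^{-1}\Gamma\Lambda$. Put $y = uv$ and
\[ E = \Gamma y \cap C\fS v. \]
Then $E \subset C(\fS v \cap \Lambda')$. By Theorem~\ref{thm:vectors} for $\Lambda'$, the set $E$ is finite and its elements have length $\ll \abs{v}^N$. Choose a finite set $B \subset \Gamma$ with $E = \{ b^{-1}y : b \in B \}$. It satisfies the required bound.

Let $\cF = BC\fS u^{-1} \cap \gH(\bR)$. Given $h \in \gH(\bR)$, write $hu = \gamma f$ with $\gamma \in \Gamma$ and $f \in C\fS$. Then $\gamma^{-1}y = \gamma^{-1}huv = fv$ lies in $E$, so $\gamma^{-1}y = b^{-1}y$ for some $b \in B$. Hence $\gamma b^{-1} \in \Gamma \cap \gH(\bR)$, and
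\[ h = (\gamma b^{-1})(bfu^{-1}) \in (\Gamma \cap \gH(\bR))\,\cF. \]

Finally, fix $g \in \gH(\bQ)$. If $\gamma\cF$ meets $g\cF$, then $\gamma bC\fS$ meets $gb'C\fS$ for some $b, b' \in B$. Since $C\fS$ is a fundamental set, this allows only finitely many $\gamma \in \Gamma$.
\end{proof}

\section{Unlikely intersections in \texorpdfstring{$\cA_2$}{A2}} \label{sec:zp}

\subsection{The fixed data}

Let $J = \bigl( \begin{smallmatrix} 0 & I \\ -I & 0 \end{smallmatrix} \bigr) \in \rM_4(\bZ)$ and put $\alpha^\dag = J^{-1}\alpha^t J$. We take
\[ \gG = \gSp_4 = \{ g : g^\dag = g^{-1} \}, \qquad \theta(g) = (g^t)^{-1}, \]
and let $\gG$ act on $V = \rM_4(\bQ)$ by conjugation. We use the norm $\abs{x}^2 = \tr(xx^t)$.

We view the Siegel space $\cH_2$ as the set of complex structures $z = gJg^{-1}$ on $\bR^4$, for $g \in \gG(\bR)$. The uniformisation $\pi \colon \cH_2 \to \cA_2(\bC)$ sends $z$ to $A_z = (\bR^4, z)/\bZ^4$. The ring $\End(A_z)$ is the centraliser of $z$ in $\rM_4(\bZ)$, and $\dag$ is its Rosati involution. If $\alpha$ commutes with $z = gJg^{-1}$, then $g^{-1}\alpha g$ and its transpose commute with $J$, so
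\begin{equation} \label{eqn:rosati}
g^{-1}\alpha^\dag g = (g^{-1}\alpha g)^t, \qquad \tr(\alpha\alpha^\dag) = \abs{g^{-1}\alpha g}^2.
\end{equation}

Sending $z$ to its $(-i)$-eigenspace identifies $\cH_2$ with an open subset of the projective threefold $\cL$ of Lagrangian planes in $\bC^4$. A matrix which commutes with $z$ preserves this plane.

In Theorem~\ref{thm:zp} we may assume that $Y$ is closed, since taking its closure adds finitely many points and at worst decreases $c_3$. We use the same three general results as \cite[sec.~6.5]{DO22}. ``Definable'' refers to the o-minimal structure $\bR_{\mathrm{an},\exp}$.

\begin{enumerate}
\item[(A)] There are a Siegel set $\fS$ and a finite set $C \subset \gG(\bQ)$ such that the restriction of $\pi$ to $\cF = \{ gJg^{-1} : g \in C\fS \}$ is surjective and definable \cite{PS13,KUY16}.
\item[(B)] Since $Y$ is Hodge generic, every irreducible analytic component of $\pi^{-1}(Y)$ is Zariski dense in $\cL$ \cite[Theorem~1.3]{UY18}.
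\item[(C)] Let $D \subset \bR^m \times \bR^n$ be definable and let $\varepsilon > 0$. There is a constant $c(D,\varepsilon)$ with the following property. Suppose that, for some $T \geq 1$, the points $(b,z) \in D$ with $b \in \bZ^m$ and $\abs{b} \leq T$ have more than $c(D,\varepsilon)T^\varepsilon$ distinct coordinates $z$. Then $D$ contains a continuous path whose projection to $\bR^m$ is semialgebraic and whose projection to $\bR^n$ is non-constant \cite[Corollary~7.2]{HP16}.
\end{enumerate}

\subsection{Heights of endomorphisms}

\begin{proposition} \label{prop:endo}
If $z \in \cF$ and $\beta \in \End(A_z)$ satisfies $\beta^\dag = \beta$, then $\abs{\beta} \ll \tr(\beta^2)$.
\end{proposition}

\begin{proof}
Since $K$ centralises $J$, we can write $z = gJg^{-1}$ with $g = c\omega a \in C\Omega A_t$. By \eqref{eqn:rosati}, $x = g^{-1}\beta g$ is a symmetric matrix and $\abs{x}^2 = \tr(\beta^2)$. The elements of $A$ are symmetric by (S1), so transposition exchanges $V_\chi$ and $V_{-\chi}$. Hence $\supp(x)$ is stable under negation, and so is $1$-balanced. Now $\rho(\omega a)x = c^{-1}\beta c$ lies in the fixed lattice $\sum_{c' \in C} c'^{-1}\rM_4(\bZ)c'$. Corollary~\ref{cor:bound} gives $\abs{\beta} \ll \abs{c^{-1}\beta c} \ll \abs{x}^2$.
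\end{proof}

For $b = (\beta_1, \beta_2) \in \rM_4(\bC)^2$, let $\cL_b \subset \cL$ be the closed subvariety of planes preserved by both $\beta_1$ and $\beta_2$. Since $\cL$ is projective, the set
\[ W = \{ b \in \rM_4(\bC)^2 : \dim \cL_b \leq 1 \} \]
is Zariski open, by semicontinuity of fibre dimension.

\begin{lemma} \label{lem:param}
If $z \in \cF$ and $s = \pi(z) \in \Sigma$, then there exists $b \in W \cap \rM_4(\bZ)^2$ such that $z \in \cL_b$ and $\abs{b} \ll \Delta(s)$.
\end{lemma}

\begin{proof}
Let $R = \End(A_z)$. Then $R_\bR \cong \rM_2(\bR)$, so $\bR^4$ is isomorphic to the regular representation of $R_\bR$. The bilinear form $\tr(\alpha\alpha'^{\dag})$ on $R$ is integral, and it is symmetric and positive definite by \eqref{eqn:rosati}. Its determinant is $\Delta(s)$, because $\dag$ is an automorphism of the $\bZ$-module $R$. By Minkowski's second theorem, there are linearly independent $\alpha_1, \dotsc, \alpha_4 \in R$ with $\prod_i \tr(\alpha_i\alpha_i^\dag) \ll \Delta(s)$. Each factor is at least $1$, so each is $\ll \Delta(s)$.

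The elements $\beta_i = \alpha_i + \alpha_i^\dag$ span the $\dag$-fixed subspace of $R_\bR$, and Proposition~\ref{prop:endo} gives
\[ \abs{\beta_i} \ll \tr(\beta_i^2) \leq 4\tr(\alpha_i\alpha_i^\dag) \ll \Delta(s). \]
As $\dag$ is a positive involution, we can choose the isomorphism $R_\bR \cong \rM_2(\bR)$ so that $\dag$ becomes transposition \cite[sec.~21]{Mum74}. Hence two of the $\beta_i$, say $\beta_1$ and $\beta_2$, do not commute. They generate $R_\bR$: the elements $1, \beta_1, \beta_2$ span the symmetric matrices, and $[\beta_1, \beta_2]$ spans the skew-symmetric ones. So the planes in $\bC^4$ preserved by $b = (\beta_1, \beta_2)$ are the simple submodules of the $\rM_2(\bC)$-module $\bC^2 \oplus \bC^2$. These form a projective line, so $b \in W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zp}}

Consider the definable set
\[ D = \{ (b,z) : b \in W \cap \rM_4(\bR)^2, \ z \in \cF \cap \pi^{-1}(Y) \cap \cL_b \}. \]
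We claim that, if $Z \subset \rM_4(\bC)^2$ is an algebraic set of dimension at most $1$, then only countably many $z$ occur in points $(b,z) \in D$ with $b \in Z$. Indeed, the union of the $\cL_b$ for $b \in Z \cap W$ lies in an algebraic subset of $\cL$ of dimension at most $2$. By (B), this subset meets each of the countably many components of the analytic curve $\pi^{-1}(Y)$ in a discrete set. This proves the claim.

Let $s \in Y \cap \Sigma$. Its $\Aut(\bC/L)$-conjugates lie in $Y$ and have isomorphic endomorphism rings. By Lemma~\ref{lem:param}, they yield points $(b,z) \in D$ with $b$ integral and $\abs{b} \ll \Delta(s)$, having at least $c_3\Delta(s)^\delta$ distinct coordinates $z$. If $\Delta(s)$ is large enough, then (C), with $\varepsilon = \delta/2$, gives a path in $D$ along which $b$ is semialgebraic and $z$ takes uncountably many values. The Zariski closure of a semialgebraic path has dimension at most $1$, so this contradicts the claim.

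Therefore $\Delta$ is bounded on $Y \cap \Sigma$, and only finitely many $b$ arise from Lemma~\ref{lem:param}. The fibre of $D$ over each of them is definable, and countable by the claim, so it is finite. Hence $Y \cap \Sigma$ is finite. \qed

\end{document}
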